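\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\wtS}{\widetilde S_n}
\newcommand{\cH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\pospart}[1]{\left(#1\right)_{+}}

\title[The limit shape of periodic ASEP]
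{A short proof of the limit shape theorem for periodic ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bufetov and Pahuja on the leader
velocities, limit shape and local equilibrium of periodic ASEP. Sorting two
numbers does not increase distances in the supremum norm, and this keeps the
random walk on the affine Hecke algebra within bounded distance of a single
unrolled ASEP on a ring. All three assertions follow from this bound. The
only stationary measure used is the uniform one. We also recover their two
limit laws for a second class particle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The asymmetric simple exclusion process (ASEP) with many species can be
regarded as a random walk on a Hecke algebra; see \cite{Bufetov}. In affine
type~$A$ this gives an exclusion process on $\Z$ in which bonds at distance
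$n$ share a clock. This note concerns its behavior at large times.

Let $n\ge2$ and $q\in[0,1)$. The affine Hecke walk $(w_t)_{t\ge0}$ assigns an
integer label $w_t(x)$ to each site $x\in\Z$, with $w_t(x+n)=w_t(x)+n$. For
each residue $r$, the labels on all bonds $(x,x+1)$ with $x\equiv r\pmod n$
are exchanged together, at rate $1$ if they are in increasing order and at
rate $q$ otherwise. When $w_0=\id$, the projection
$\chi_t(x)=\one_{\{w_t(x)\le0\}}$ is the periodic ASEP with step initial
condition.

Lam \cite{Lam} related the case $q=0$ to a finite Markov chain, the
multispecies TASEP on a ring. He obtained a law of large numbers and
conjectured the value of the limit, which Ayyer and Linusson
\cite{AyyerLinusson} confirmed by computing two-point correlations with
multiline queues. Other classical types are treated in \cite{AALP}.

Bufetov and Pahuja \cite{BP} recently settled all $q\in[0,1)$. We reprove
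their three main results, \cite[Theorems~3.7, 3.10 and~3.11]{BP}, as
Theorems~\ref{thm:shape}, \ref{thm:second} and~\ref{thm:shifted} below. To
state them, put
\begin{equation}\label{eq:velocities}
v_k=\frac{(1-q)(n+1-2k)}{n-1}\quad(1\le k\le n),
\qquad
\cH(u)=\frac1n\sum_{k=1}^n\pospart{v_k-u},
\end{equation}
where $\pospart{a}=\max(a,0)$, and let $N_t(x)=\sum_{y>x}\chi_t(y)$.
According to Theorem~\ref{thm:shape}, almost surely the labels $1,\ldots,n$
acquire the speeds $v_1,\ldots,v_n$ in some random order, and
\[
\sup_{u\in\R}\abs{\frac{N_t(\floor{ut})}{t}-\cH(u)}\longrightarrow0.
\]
Moreover, between the rays of speeds $v_{K+1}$ and $v_K$ the configuration
looks locally like a stationary ring ASEP with $K$ particles.

Theorems~\ref{thm:second} and~\ref{thm:shifted} concern one second class
particle, with first class particles filling the negative sites and holes
elsewhere. Its limiting speed $V$ when it starts at $0$, and $\widetilde V$
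when it starts at $1$, satisfy
\[
\Pp(V=v_k)=\frac1n,
\qquad
\Pp(\widetilde V=v_k)=\frac qn+\frac{2(1-q)(n-k)}{n(n-1)}.
\]

The proof of the limit shape in \cite{BP} has two substantial ingredients.
The velocities are extracted from Pahuja's correlation formulas
\cite{Pahuja}, which rest on Martin's description \cite{Martin} of the
multispecies stationary measure. The walk is then shown to be eventually
trapped in a region where it moves like the ring process. This takes a
uniform survival estimate, a construction of length-increasing paths from
every state, and a zero--one argument. Local equilibrium requires, in
addition, a family of restarted ring processes and a mixing argument.

The proof below needs none of these. We run one ring process from time zero,
with the same clocks as the walk. The total displacement of its first $K$
species is the current of a one-species ASEP, which gives the velocities
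(Lemma~\ref{lem:velocity}). These are strictly ordered, so the unrolled ring
process eventually obeys the update rule of the affine walk. That rule does
not increase distances in the supremum norm. Hence the two processes stay a
bounded distance apart (Proposition~\ref{prop:comparison}), and
Theorem~\ref{thm:shape} can be read off. The only results quoted are the
ergodic theorem for finite Markov chains and the strong law for martingales.

The agreement of the two dynamics far from the walls of a Weyl chamber is
\cite[Lemma~3.3]{BP}, and for $q=0$ it goes back to \cite{Lam}. Our change is
to apply this observation to the ring process, where separation is
immediate, and to pass to the walk by nonexpansion. The tools are familiar.
The sorting and swapping operators are those of \cite[Section~3]{AAV}.
Nonexpansion is routinely used for ASEP height functions, see
\cite[Section~2]{ACG}, and is an instance of the principle in
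\cite{CrandallTartar}. Merging species is the projection principle used in
\cite{AyyerLinusson}, and the speed of a second class particle on a ring is
classical; see, for example, \cite{DerridaEvans} for $q=0$. For
Theorems~\ref{thm:second} and~\ref{thm:shifted} we adapt the counting
arguments of Ferrari and Kipnis \cite{FK}, as presented in \cite{FGM}, in
place of the color-position symmetry used in \cite{BP}.

\section{Preliminaries}\label{sec:prelim}

The parameters $n\ge2$ and $q\in[0,1)$ stay fixed. We use the notation
$[n]=\{1,\ldots,n\}$ and $\norm{f}_\infty=\sup_{x\in\Z}|f(x)|$.

\subsection{Periodic sorting dynamics}\label{subsec:sorting}

For $r\in\Z/n\Z$, call $(x,x+1)$ a \emph{bond of class $r$} if
$x\equiv r\pmod n$. The bonds of one class are disjoint. Let $s_r$ be the
permutation of $\Z$ that transposes the endpoints of each bond of class $r$.
We consider two operations on functions $f:\Z\to\R$. Each acts on the pair of
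values $(a,b)$ on every bond of class $r$ and leaves all other values alone:
\[
\text{swap: }(a,b)\mapsto(b,a),
\qquad
\text{sort: }(a,b)\mapsto\bigl(\max(a,b),\min(a,b)\bigr).
\]
Give each class an independent Poisson clock of rate one. Each point of a
clock, called an \emph{update}, is independently declared a swap with
probability $q$ and a sort with probability $1-q$. This is the marked
graphical construction of \cite{BP}. We discard the null event on which
update times coincide or accumulate.

\begin{definition}\label{def:follow}
A right-continuous path $(f_t)$ of functions on $\Z$ \emph{follows the clocks
after time $T$} if, on $[T,\infty)$, it is constant between updates, and at
every update time $t>T$ the function $f_t$ is obtained from $f_{t-}$ by the
corresponding swap or sort. We omit $T$ when $T=0$.
\end{definition}

An increasing pair is thus exchanged at rate $1$ and a decreasing pair at
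rate $q$. Both operations commute with nondecreasing maps $\varphi$ of the
values. So if $(f_t)$ follows the clocks, then so does its \emph{projection}
$(\varphi\circ f_t)$, which is therefore determined by $\varphi\circ f_0$ and
the updates.

\begin{lemma}[Nonexpansion]\label{lem:nonexpansion}
If two real-valued paths $(f_t)$ and $(g_t)$ follow the clocks after time
$T$, then $\norm{f_t-g_t}_\infty\le\norm{f_T-g_T}_\infty$ for all $t\ge T$.
\end{lemma}

\begin{proof}
A swap preserves the distance. A sort cannot increase it, because changing
each of $a,b$ by at most $c$ changes $\max(a,b)$ and $\min(a,b)$ by at most
$c$.
\end{proof}

The lemma is deterministic, so it applies to any random $T$, whether or not
$T$ is a stopping time.

\subsection{The affine Hecke walk and periodic ASEP}\label{subsec:walk}

The affine symmetric group $\wtS$ consists of the bijections $w:\Z\to\Z$ with
$w(x+n)=w(x)+n$ for all $x$ and $\sum_{x=1}^n(w(x)-x)=0$. The \emph{affine
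Hecke walk} is the path $(w_t)_{t\ge0}$ that starts from $w_0\in\wtS$ and
follows the clocks. All bonds of a given class carry pairs in the same order,
so this is the Markov chain on $\wtS$ with transitions
\begin{equation}\label{eq:rates}
w\longrightarrow ws_r\quad\text{at rate}\quad
\begin{cases}
1,&w(r)<w(r+1),\\
q,&w(r)>w(r+1).
\end{cases}
\end{equation}
The first case is the one in which the Coxeter length increases
\cite[Section~8.3]{BjornerBrenti}, so the definition agrees with that of
\cite{BP}. The positions of the \emph{leaders}, the one-species periodic ASEP
and its height function are
\[
Y_i(t)=w_t^{-1}(i)\quad(i\in[n]),
\qquad
\chi_t(x)=\one_{\{w_t(x)\le0\}},
\qquad
N_t(x)=\sum_{y>x}\chi_t(y).
\]

\subsection{ASEP on a ring}\label{subsec:ring}

Let $\omega_0:\Z\to[n]$ be the $n$-periodic extension of a uniformly random
permutation of $[n]$, independent of the updates, and let $(\omega_t)$ follow
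the same clocks as $(w_t)$. This is the multispecies ASEP on a ring of $n$
sites, drawn periodically on $\Z$. We call $\omega_t(x)$ the \emph{species}
at $x$. At any time, each species fills exactly one residue class.

For $0\le K\le n$, set
\[
\zeta^K_t(x)=\one_{\{\omega_t(x)\le K\}}.
\]
By projection, this is the ring ASEP with $K$ identical particles: on each of
the $n$ bonds of the ring, $10\to01$ at rate $1$ and $01\to10$ at rate $q$.
Write $\nu_{n,K}$ for the uniform law on its state space, the $n$-periodic
elements of $\{0,1\}^\Z$ with $K$ ones per period. Let $b(\zeta)$ be the
number of bonds of the ring on which $\zeta$ reads $10$. This is also the
number on which it reads $01$, since the two patterns alternate around the
ring. We recall a standard fact.

\begin{lemma}\label{lem:uniform}
The chain $\zeta^K$ is irreducible, and $\zeta^K_t$ has law $\nu_{n,K}$ for
every $t\ge0$.
\end{lemma}

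\begin{proof}
The rates out of a state $\zeta$ sum to $(1+q)b(\zeta)$, and so do the rates
into it. Hence the law $\nu_{n,K}$ of $\zeta_0^K$ is stationary. It has full
support, so no state is transient. From any state, right jumps lead to the
state with particles at $n-K+1,\ldots,n$, so there is only one recurrent
class.
\end{proof}

\section{Comparison with the ring and the limit shape}\label{sec:main}

We first find the velocities on the ring and then prove the pathwise bound,
Proposition~\ref{prop:comparison}. The three theorems are deduced from it in
the last two subsections.

\subsection{Velocities on the ring}\label{subsec:velocities}

All particles of species $k$ in $(\omega_t)$ jump together. Let $X_k(t)$ be
their common displacement up to time $t$, that is, the number of right jumps
minus the number of left jumps of any one of them.

\begin{lemma}\label{lem:velocity}
Almost surely, $X_k(t)/t\to v_k$ for all $k\in[n]$. In particular,
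$X_k(t)-X_l(t)\to+\infty$ whenever $k<l$.
\end{lemma}

\begin{proof}
Let $J_K=X_1+\cdots+X_K$, with $J_0=0$. An exchange of two species that are
both at most $K$, or both greater than $K$, does not change $J_K$. Thus $J_K$
goes up by one at each move $10\to01$ of $\zeta^K$, goes down by one at each
move $01\to10$, and is otherwise constant. It follows that
\[
J_K(t)-(1-q)\int_0^t b(\zeta^K_s)\,ds
\]
is a square-integrable martingale with predictable quadratic variation
$(1+q)\int_0^tb(\zeta_s^K)\,ds\le nt$. By the strong law for martingales, it
is $o(t)$ almost surely. Under $\nu_{n,K}$, a given bond reads $10$ with
probability $\frac Kn\cdot\frac{n-K}{n-1}$. Lemma~\ref{lem:uniform} and the
ergodic theorem therefore give, almost surely,
\begin{equation}\label{eq:current}
\frac{J_K(t)}t\longrightarrow(1-q)\,\nu_{n,K}(b)=(1-q)\frac{K(n-K)}{n-1}.
\end{equation}
Now use $X_k=J_k-J_{k-1}$ and $k(n-k)-(k-1)(n-k+1)=n+1-2k$. The last
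assertion holds because $q<1$ implies $v_1>\cdots>v_n$.
\end{proof}

\subsection{The pathwise comparison}\label{subsec:comparison}

\begin{proposition}\label{prop:comparison}
For any $w_0\in\wtS$, there is an almost surely finite random variable $C$
such that
\begin{equation}\label{eq:comparison}
\abs{w_t(x)-\bigl(x-X_{\omega_t(x)}(t)\bigr)}\le C
\qquad\text{for all }t\ge0,\ x\in\Z.
\end{equation}
\end{proposition}

\begin{proof}
Put $W_t(x)=x-X_{\omega_t(x)}(t)$. This is the starting site of the particle
of $\omega$ found at $x$ at time $t$. Particles carry their starting sites
with them, so $W$ changes by exactly the same exchanges as $\omega$.

By Lemma~\ref{lem:velocity}, almost surely there is a $T<\infty$ such that
$X_k(t)-X_l(t)\ge2$ for all $k<l$ and $t\ge T$. Neighboring sites have
different species, and
\[
W_t(x+1)-W_t(x)=1+X_{\omega_t(x)}(t)-X_{\omega_t(x+1)}(t).
\]
Hence, for all $t\ge T$ and $x\in\Z$,
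\begin{equation}\label{eq:same-order}
W_t(x)<W_t(x+1)
\quad\Longleftrightarrow\quad
\omega_t(x)<\omega_t(x+1).
\end{equation}
A swap exchanges every pair of its class, and a sort exchanges precisely the
increasing ones. By \eqref{eq:same-order}, each update after time $T$
therefore prescribes the same exchanges for $W$ as for $\omega$. These are
the exchanges that $W$ makes, so $W$ follows the clocks after time $T$.

Lemma~\ref{lem:nonexpansion} now shows that
\[
C:=\sup_{t\ge0}\norm{w_t-W_t}_\infty
=\sup_{0\le t\le T}\norm{w_t-W_t}_\infty.
\]
The right-hand side is finite, since each $w_t-W_t$ is $n$-periodic and there
are finitely many updates in $[0,T]$.
\end{proof}

\subsection{Limit shape and local equilibrium}\label{subsec:shape}

For $u\in\R$, let $K(u)=\#\{k\in[n]:v_k>u\}$. The case $w_0=\id$ of the next
statement is \cite[Theorem~3.7]{BP}.

\begin{theorem}[Limit shape and local equilibrium]\label{thm:shape}
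Start the affine Hecke walk from any $w_0\in\wtS$.

\smallskip
\noindent\emph{(i) Velocities of the leaders.}
Almost surely there is a permutation $(a_1,\ldots,a_n)$ of $[n]$ such that
\[
\frac{Y_{a_k}(t)}t\longrightarrow v_k,\qquad k\in[n],
\]
and $Y_{a_1}(t)>\cdots>Y_{a_n}(t)$ for all large $t$.

\smallskip
\noindent\emph{(ii) Limit shape.}
Almost surely,
\[
\sup_{u\in\R}\abs{\frac{N_t(\floor{ut})}{t}-\cH(u)}\longrightarrow0.
\]
The limiting density at $u\notin\{v_1,\ldots,v_n\}$ is
$\rho(u)=-\cH'(u)=K(u)/n$.

\smallskip
\noindent\emph{(iii) Local equilibrium.}
If $x_t$ are deterministic integers with
$x_t/t\to u\notin\{v_1,\ldots,v_n\}$, then, for each $N\ge1$,
\[
\bigl(\chi_t(x_t+j)\bigr)_{j=0}^{N-1}
\ \Longrightarrow\
\bigl(\eta(j)\bigr)_{j=0}^{N-1},
\qquad\eta\sim\nu_{n,K(u)}.
\]
\end{theorem}

\begin{proof}
We work on the event of probability one given by Lemma~\ref{lem:velocity} and
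Proposition~\ref{prop:comparison}.

\medskip
\noindent\emph{Step 1: the leaders.}
The sites $Y_1(t),\ldots,Y_n(t)$ are distinct modulo $n$, so
$\kappa_t(i)=\omega_t(Y_i(t))$ defines a permutation of $[n]$. Taking
$x=Y_i(t)$ in \eqref{eq:comparison} gives
\[
\abs{Y_i(t)-i-X_{\kappa_t(i)}(t)}\le C.
\]
An update moves $Y_i$ and each $X_k$ by at most one. So if $\kappa_t(i)$
jumps from $k$ to $l\ne k$ at time $t$, then $|X_k(t)-X_l(t)|\le2C+2$.
Lemma~\ref{lem:velocity} rules this out for large $t$. Thus $\kappa_t$ is
eventually equal to a fixed permutation $\kappa$. With $a_k=\kappa^{-1}(k)$
we get $Y_{a_k}(t)=X_k(t)+O(1)$, and (i) follows.

\medskip
\noindent\emph{Step 2: the height function.}
If $\omega_t(y)=k$, then \eqref{eq:comparison} gives
\begin{equation}\label{eq:occupation}
\chi_t(y)=
\begin{cases}
1,&y\le X_k(t)-C,\\
0,&y>X_k(t)+C.
\end{cases}
\end{equation}
The sites of species $k$ form one residue class, and a residue class has
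$\pospart{a-x}/n$ points in $(x,a]$, up to an error of at most one. These
sites therefore contribute $\pospart{X_k(t)-x}/n$ to $N_t(x)$, up to an error
of at most $1+C/n$. Summing over $k$ and putting $x=\floor{ut}$, we obtain
\[
\sup_{u\in\R}\abs{\frac{N_t(\floor{ut})}{t}-\cH(u)}
\le\frac{C+n+1}{t}+\max_{k\in[n]}\abs{\frac{X_k(t)}t-v_k}
\longrightarrow0.
\]
The formula for $\rho$ is immediate from \eqref{eq:velocities}.

\medskip
\noindent\emph{Step 3: the local law.}
Let $K=K(u)$. The difference $X_k(t)-x_t$ tends to $+\infty$ for $k\le K$ and
to $-\infty$ for $k>K$. By \eqref{eq:occupation}, for all large $t$,
\[
\chi_t(x_t+j)=\zeta^K_t(x_t+j),\qquad0\le j<N.
\]
Hence the probability that these two blocks differ tends to zero. By
Lemma~\ref{lem:uniform} and the translation invariance of $\nu_{n,K}$, the
block on the right has exactly the law of $(\eta(j))_{j=0}^{N-1}$ for every
$t$. This proves (iii).
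\end{proof}

\subsection{Second class particles}\label{subsec:second}

From now on $w_0=\id$, and $(\widetilde w_t)$ is the walk started from $s_0$
with the same clocks. Regard negative labels as first class particles, the
label $0$ as a second class particle, and positive labels as holes. In both
walks the first class particles initially fill $\{x\le-1\}$. The second class
particles are at
\[
Q(t)=w_t^{-1}(0),\qquad\widetilde Q(t)=\widetilde w_t^{-1}(0),
\]
with $Q(0)=0$ and $\widetilde Q(0)=1$. The label $0$ is always $n$ sites to
the left of the leader $n$. By Theorem~\ref{thm:shape}(i), the limits
\[
V=\lim_{t\to\infty}\frac{Q(t)}t,
\qquad
\widetilde V=\lim_{t\to\infty}\frac{\widetilde Q(t)}t
\]
thus exist almost surely and lie in $\{v_1,\ldots,v_n\}$. We find their laws
by the method of \cite{FK,FGM}.

The translation $w\mapsto w(\,\cdot+1)-1$ and the reflection
$w\mapsto1-w(1-\cdot\,)$ fix the identity and preserve the rates
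\eqref{eq:rates}, up to renaming the bond classes. Both therefore preserve
the law of $w_t$. The reflection gives
\begin{equation}\label{eq:particle-hole}
\bigl(\chi_t(x)\bigr)_{x\in\Z}
\ \stackrel d=\
\bigl(1-\chi_t(1-x)\bigr)_{x\in\Z}.
\end{equation}

\begin{theorem}[Second class particle started at $0$]\label{thm:second}
For all $t\ge0$ and $x\in\Z$,
\begin{equation}\label{eq:second-exact}
\Pp\bigl(Q(t)\le x\bigr)=\Pp\bigl(\chi_t(-x)=1\bigr).
\end{equation}
Moreover, $\Pp(V=v_k)=1/n$ for each $k\in[n]$.
\end{theorem}

\begin{proof}
The number of negative labels to the right of $x$ is
$N_t(x)-\one_{\{Q(t)>x\}}$. By the translation symmetry, it has the same law
as $N_t(x+1)$. The means are finite, because an update changes a height by at
most one. Comparing them gives
\begin{equation}\label{eq:second-tail}
\Pp\bigl(Q(t)>x\bigr)=\Ee\bigl[N_t(x)-N_t(x+1)\bigr]
=\Pp\bigl(\chi_t(x+1)=1\bigr).
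\end{equation}
Together with \eqref{eq:particle-hole}, this is \eqref{eq:second-exact}. Now
take $x=\floor{ut}$ in \eqref{eq:second-tail}, with
$u\notin\{v_1,\ldots,v_n\}$. Theorem~\ref{thm:shape}(iii) yields
$\Pp(V>u)=K(u)/n$, as required.
\end{proof}

\begin{theorem}[Second class particle started at $1$]\label{thm:shifted}
Write $p_t^{ab}(x)=\Pp\bigl(\chi_t(x)=a,\ \chi_t(x+1)=b\bigr)$. For all
$t\ge0$ and $x\in\Z$,
\begin{equation}\label{eq:shifted-exact}
\Pp\bigl(\widetilde Q(t)\le x\bigr)=p_t^{11}(-x)+q\,p_t^{01}(-x).
\end{equation}
Moreover,
\begin{equation}\label{eq:shifted-law}
\Pp(\widetilde V=v_k)=\frac{1+v_k}{n}
=\frac qn+\frac{2(1-q)(n-k)}{n(n-1)},\qquad k\in[n].
\end{equation}
\end{theorem}

\begin{proof}
Let $\widetilde N_t$ be the height function of $\widetilde w_t$. By
projection, the first class particles of the two walks occupy the same sites
at all times. Hence
\begin{equation}\label{eq:height-difference}
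\widetilde N_t(x)-N_t(x)=\one_{\{\widetilde Q(t)>x\}}-\one_{\{Q(t)>x\}}.
\end{equation}

We compute $\frac{d}{dt}\Ee N_t(x)$ by both Kolmogorov equations. They apply
because $m$ updates change the height by at most $m$, so the Poisson series
for its mean can be differentiated term by term. From the identity, each
$s_r$ is reached at rate $1$, and only $s_0$ changes the one-species
projection. The backward equation thus gives the left equality in
\[
\Ee\widetilde N_t(x)-\Ee N_t(x)
=\frac{d}{dt}\Ee N_t(x)
=p_t^{10}(x)-q\,p_t^{01}(x).
\]
The right equality is the forward equation, since $N_t(x)$ changes only
through jumps across $(x,x+1)$. Combining this with
\eqref{eq:height-difference} and \eqref{eq:second-tail}, we get
\begin{equation}\label{eq:shifted-tail}
\Pp\bigl(\widetilde Q(t)>x\bigr)
=\Pp\bigl(\chi_t(x+1)=1\bigr)+p_t^{10}(x)-q\,p_t^{01}(x).
\end{equation}
The complementary probability is $p_t^{00}(x)+q\,p_t^{01}(x)$, and
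\eqref{eq:particle-hole} turns this into \eqref{eq:shifted-exact}.

Finally, take $x=\floor{ut}$ in \eqref{eq:shifted-tail}, with
$u\notin\{v_1,\ldots,v_n\}$, and let $K=K(u)$. By
Theorem~\ref{thm:shape}(iii),
\[
\Pp(\widetilde V>u)=\frac Kn+(1-q)\frac{K(n-K)}{n(n-1)}
=\sum_{k=1}^K\frac{1+v_k}{n},
\]
where the last step uses that the limit in \eqref{eq:current} equals
$v_1+\cdots+v_K$. This proves \eqref{eq:shifted-law}.
\end{proof}

\end{document}
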